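\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}
\newcommand{\iy}{\infty}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Serve the shortest queue under second moment conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
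\maketitle

\begin{abstract}
We study a multiclass single-server queue with renewal arrivals and general service times, in which the shortest nonempty queue has preemptive priority. For the Markovian model, Atar and Cohen identified the heavy traffic limit as a Walsh Brownian motion (WBM), and asked for an extension under second moment conditions. We prove this extension. No density, minorization or higher moment is required, and the system need not have regeneration times. The remaining hypotheses concern simultaneous service completions, resonance between lattice arrival streams, and convergence of the tie breaking rule. Examples show that none of them can be dropped. One of the examples is Markovian, and shows that the original theorem needs an additional hypothesis.

We also characterize the angular distribution. For Poisson arrivals, it is the law of the class that eventually holds the longest queue in the critical system conditioned never to empty. For two Markovian classes with equal service rates, it is strictly monotone in the arrival rate and in the tie breaking parameter.

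\medskip
\noindent{\bf AMS subject classification:} 60F17, 60K25, 60K05, 60J60

\noindent{\bf Keywords:} Serve the shortest queue, heavy traffic, renewal arrivals, Walsh Brownian motion
\end{abstract}

\section{Introduction}\label{sec1}

We consider a server that attends to $N\ge2$ classes of jobs according to the {\it serve the shortest queue} (SSQ) policy. The policy arises in packet scheduling, and a two-class version with Poisson arrivals was analyzed at stationarity in \cite{GS1,GS2}. Its heavy traffic behavior was found by Atar and Cohen \cite{AC}, for Poisson arrivals and exponential service times. Nearly all the work sits in one queue, and the rescaled nominal workload converges to a {\it Walsh Brownian motion} (WBM) \cite{Wa,BPY} on the coordinate axes. The modulus is the usual reflected Brownian motion (RBM). The angular distribution $q$ is the law of the class that holds the work during an excursion.

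Three problems are posed in \cite[\S4]{AC}. The first is to allow renewal arrivals and general service times under second moment conditions. The second is to characterize $q$. The third is to prove the monotone dependence of $q$ on the parameters that is seen in simulations. To our knowledge they have remained open.

Our main result, Theorem \ref{th1}, solves the first problem. It covers triangular arrays, and interarrival laws that are lattice or singular. It also identifies $q$ as a limit of first passage probabilities of the critical system. We give a more explicit description of $q$ for Poisson arrivals, and prove two of the four monotonicity properties suggested in \cite{AC}.

The extension is false without some restrictions. Two synchronized classes can stay tied forever, and periodic arrival streams can retain their relative phase, on which $q$ may depend. Moreover, a vanishing perturbation of the service rates can change how ties are broken. This last effect is present in the Markovian model, and it implies that \cite[Theorem 2.1]{AC} does not hold in the full generality stated there. Example \ref{ex1} gives a counterexample and a hypothesis that restores the conclusion.

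We now comment on the proof. As in \cite[\S3.4]{AC}, we compare the identity of the longest queue when the workload first reaches a level $K$ and a higher level $L$. There the ratio $L/K$ is bounded, and polynomial errors are summed over dyadic scales. Second moments provide no such rates, so we compare arbitrary levels $1\ll K\ll L$ in one step. There are three ingredients. The first is an identity that turns probabilities concerning the excursion that reaches $L$ into expected numbers of excursions that reach $K$. It rests on the martingale decomposition of renewal processes of Daley and Miyazawa \cite{DM}, applied to heavy traffic in \cite{AM}. The second shows that the longest queue does not change between the two levels. The errors from the intermediate scales add up to a tail of the second moment. The third shows that the initial phases of the arrival streams are forgotten. Exact coupling may be impossible, so we use an $\eps$-coupling in the sense of \cite{Th}. Its error is controlled by showing that the outcome is a piecewise constant function of the phases, with a controlled number of polyhedral pieces.

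Convergence to skew BM and WBM is known for various perturbed random walks; see \cite{HS,PP} and the survey \cite{Pi}. In particular, \cite{PP} assumes only finite variance and expresses the weights through entrance and exit chains. Those processes are Markov chains on a union of rays. The excursion method of \cite{LS} applies to regenerative processes. Neither structure is available here.

The model and the main result appear in \S\ref{sec2}, and the proof in \S\ref{sec3}. The angular distribution and the counterexamples are the subject of \S\ref{sec4}. Concluding remarks are in \S\ref{sec5}.

\subsection*{Notation}
Let $[N]=\{1,\dots,N\}$, let $e_i$ be the standard basis of $\R^N$, $\one=\sum_ie_i$ and $|x|=\max_i|x_i|$. Let $\calS_0=\bigcup_i\R_+e_i$. A sequence of processes is {\it $C$-tight} if it is tight in the $J_1$ topology and its limits are continuous. Asymptotic notation refers to $r\to\iy$. We write $x\ll y$ for $x/y\to0$, $o_P$ for $o$ in probability, and `whp' for `with probability tending to one'. The letter $c$ denotes positive constants that do not depend on $r$. We use two elementary principles freely. A limit that holds along every admissible sequence of initial conditions holds uniformly over them. A limit that holds for each fixed value of a parameter also holds when the parameter varies slowly enough with $r$.

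\section{Setting and result}\label{sec2}

\subsection{The model}\label{sec21}

The systems are indexed by a sequence $r\to\iy$. In system $r$, the first class-$i$ arrival occurs at time $a^r_i(0)>0$. The $k$th class-$i$ job to arrive has {\it size} $v^r_{i,k}$, and is followed by a {\it gap} $u^r_{i,k}$ until the next class-$i$ arrival. Gaps and sizes are copies of positive random variables $u^r_i$ and $v^r_i$, with means $1/\lambda^r_i$ and $1/\mu^r_i$ and finite variances. Initially there are $Q^r_i(0)$ class-$i$ jobs, whose sizes are further copies of $v^r_i$. All gaps and sizes are independent of each other and of $(Q^r(0),a^r(0))$.

At time $t$, let $Q^r_i(t)$ be the number of class-$i$ jobs, $W^r_i(t)$ their remaining work, and $a^r_i(t)>0$ the time until the next class-$i$ arrival. The {\it nominal workload} is $X^r_i=Q^r_i/\mu^r_i$, and the {\it total workload} is $R^r=\one\cdot W^r$.

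The {\it length} of queue $i$ is $\kappa^r_iQ^r_i$, for given weights $\kappa^r_i>0$. When $Q^r=x\ne0$, the server divides its effort according to a probability vector $p^r(x)$ supported on the shortest nonempty queues. Within a class the oldest job is served, and service is preemptive-resume. The model of \cite{AC} has $\kappa^r_i=1/\mu^r_i$, while $\kappa^r_i=1$ compares job counts. Set $\rho^r_i=\lambda^r_i/\mu^r_i$ and
\[
\hat X^r(t)=r^{-1}X^r(r^2t),\qquad \hat W^r(t)=r^{-1}W^r(r^2t).
\]

We make three assumptions. Limit quantities carry the superscript $\iy$.

\medskip\noindent{\bf (A1)} The variables $u^r_i,v^r_i$ converge in law, together with their second moments, to positive square integrable variables $u^\iy_i,v^\iy_i$. Also $\kappa^r_i\to\kappa^\iy_i\in(0,\iy)$, and
\[
r\Big(\sum_i\rho^r_i-1\Big)\to b\in\R,\qquad
\sigma^2:=\sum_i\lambda^\iy_i\big(\Var\,v^\iy_i+(\rho^\iy_i)^2\,\Var\,u^\iy_i\big)>0.
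\]

\noindent{\bf (A2)} For each $r$, either the effort is never split, or at most one of $v^r_1,\dots,v^r_N$ has an atom.

\medskip
A job whose size has no atoms a.s.\ does not end at the time of any other arrival or completion. To see this, give it infinite size. The modified system has countably many event times and agrees with the true one until the job ends. A coincidence therefore requires the size to fall in a countable set that is independent of it. Thus under (A2) no two jobs end simultaneously, which is the only use we make of (A2).

Let $\Lambda_i$ be the closed subgroup of $\R$ generated by the support of $u^\iy_i$. It is $d_i\Z$ if $u^\iy_i$ is arithmetic with span $d_i$, and $\R$ otherwise. Let $\Lambda=\prod_i\Lambda_i$, and let $G$ be the closure of $\Lambda+\R\one$.

\medskip\noindent{\bf (A3)} There is a coset $\calG$ of $G$ such that $a^r(0)\in\calG$ and $u^r_ie_i\in G$ a.s., for all $r$ and $i$.

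\medskip
By Kronecker's theorem, $G=\R^N$ when the numbers $1/d_i$ of the arithmetic classes are rationally independent. In that case (A3) is no restriction. This includes every model with at most one arithmetic class. In the remaining cases, (A3) holds if the arithmetic classes keep their lattices and have fixed initial phases. Under (A3), $a^r(t)$ stays in $\calG_+:=\calG\cap(0,\iy)^N$.

\subsection{Walsh Brownian motion}\label{sec22}

Let $\Pi^+_t$ be the semigroup of RBM on $\R_+$ with drift $b$ and variance $\sigma^2$, and $\Pi^0_t$ that of the same process killed at zero. Let $q$ be a probability vector. For $f$ on $\calS_0$ put $f_i(x)=f(xe_i)$ and $\bar f=\sum_iq_if_i$. Following \cite{BPY,AC}, the {\it $(b,\sigma,q)$-WBM} is the continuous Markov process on $\calS_0$ with semigroup
\begin{equation}\label{sg}
\Pi_tf(xe_i)=\Pi^+_t\bar f(x)+\Pi^0_t(f_i-\bar f)(x).
\end{equation}

\subsection{Main result}\label{sec23}

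Let $\ell^r(t)$ be the index of the longest queue, the least such index if there are several. Let $\tau^r(K)=\inf\{t:R^r(t)\ge K\}$, and put $\ell^r(\iy)=1$. Write $\PP^r_a$ for the law of the initially empty system with $a^r(0)=a$. Fix any $a^*\in\calG_+$ and define
\[
q^r_i(K)=\PP^r_{a^*}\big(\ell^r(\tau^r(K))=i\big),\qquad q^r=q^r(\sqrt r).
\]

\begin{theorem}\label{th1}
Assume (A1)--(A3). Suppose that $a^r(0)/r\To0$ and $\hat X^r(0)\To\xi_0$, where $\xi_0\in\calS_0$ a.s.

i. The sequence $\hat X^r$ is $C$-tight and $\hat W^r-\hat X^r\To0$. Along any subsequence on which $q^r\to q$, $\hat X^r$ converges in law to the $(b,\sigma,q)$-WBM started from $\xi_0$. Moreover,
\[
\lim_{K\to\iy}\limsup_{r\to\iy}|q^r-q^r(K)|=0.
\]

ii. If the laws of the gaps and sizes, the weights and the allocation do not depend on $r$, then $q^*=\lim_{K\to\iy}q(K)$ exists, and $\hat X^r$ converges to the $(0,\sigma,q^*)$-WBM.

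iii. If $p^r(x)\to p^\iy(x)$ for every $x$, and the $v^\iy_i$ have no atoms, then $\hat X^r$ converges to the $(b,\sigma,q^*)$-WBM. Here $q^*$ is the vector that part (ii) assigns to the critical system with data $(u^\iy_i,v^\iy_i,\kappa^\iy,p^\iy)$.
\end{theorem}

\begin{remark}\rm
(a) The rescaled queue lengths are $\mu^r_i\hat X^r_i$, so they converge whenever $\hat X^r$ does.

(b) Different vectors $q$ give different laws. Hence $\hat X^r$ converges if and only if $q^r$ does.

(c) For a single critical system with deterministic initial residuals, (A3) always holds. Part (ii) then imposes no condition on the interarrival laws beyond (A1).
\end{remark}

\section{Proof of the main result}\label{sec3}

We state one lemma and one proposition, and deduce the theorem from them in \S\ref{sec31}. The lemma is proved in \S\ref{sec32} and the proposition in \S\ref{sec33}--\ref{sec35}. The superscript $r$ is usually omitted.

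Let $A_i(t)$ and $V_i(t)$ be the number and total size of the class-$i$ arrivals by time $t$, and $A=\sum_iA_i$, $V=\sum_iV_i$. Write $V[s,t]$ for the work arriving in $[s,t]$. Let $I$ be the cumulative idle time and $\varrho=\sum_i\rho_i$. Let $\calF_t$ be generated by the initial data and by the size and gap of each job that has arrived by time $t$. After a stopping time $s$, the input depends on $\calF_s$ only through $a(s)$. The process
\[
M(t)=\sum_i\sum_{k\le A_i(t)}(v_{i,k}-\rho_iu_{i,k})
\]
is a martingale, with $\E M(s)^2\le c\,\E A(s)$ at stopping times. The first $A_i(t)$ gaps add up to $t+a_i(t)-a_i(0)$. This gives the decomposition of \cite{DM} in the form
\begin{equation}\label{dm}
V(t)-t=M(t)+(\varrho-1)t+\rho\cdot(a(t)-a(0)),\qquad R(t)=R(0)+V(t)-t+I(t).
\end{equation}
By (A1),
\[
\chi(y):=\sup_r\max_i\E[(u_i+v_i)^2;\,u_i+v_i>y]\to0\qquad\text{as }y\to\iy.
\]
Lorden's inequality \cite[Ch.~V]{As} gives $\E a_i(t)\le c$ for $t\ge a_i(0)$, when $a_i(0)$ is deterministic. It also shows that an interval of length $t\ge1$ starting at a stopping time contains at most $ct$ arrivals in conditional mean.

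Say that class $i$ is {\it dominant} at time $t$ if, for some $s\le t$, queue $i$ is the only nonempty queue at time $s$ and is strictly the longest throughout $[s,t]$.

\begin{lemma}\label{lem1}
Let $y\to\iy$ with $y(\varrho-1)\to b'\in\R$. Suppose $a(0)/y\To0$ and $X(0)/y\To\xi_0\in\calS_0$. Fix $t_0,\eps>0$.

i. $y^{-1}(R,I,M)(y^2\cdot)\To(\bar R,\bar I,\sigma B)$, where $B$ is a standard BM and $\bar R(t)=\one\cdot\xi_0+b't+\sigma B(t)+\bar I(t)$ is an RBM with boundary term $\bar I$. Both $a$ and $W-X$ are $o_P(y)$ uniformly on $[0,t_0y^2]$.

ii. Uniformly on $[0,t_0y^2]$, $W-Re_\ell=o_P(y)$. Whp $\ell$ is constant on each subinterval on which $R\ge\eps y$. Consequently $y^{-1}W(y^2\cdot)$ is $C$-tight, with limits in $\calS_0$. If the system starts empty, then whp some class is dominant at every $t\le t_0y^2$ with $R(t)\ge\eps y$.
\end{lemma}

\begin{proposition}\label{prop1}
Let $1\ll K\ll r$ and $1\ll L\ll r$, and let $a\in\calG_+$ satisfy $|a|\ll L$. Then $\PP_a(\ell(\tau(L))=i)-q^r_i(K)\to0$ for every $i$.
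\end{proposition}

\subsection{Proof of Theorem \ref{th1}}\label{sec31}

i. Tightness and the relation between $\hat W^r$ and $\hat X^r$ follow from Lemma \ref{lem1} with $y=r$. The last assertion follows from Proposition \ref{prop1}.

Pass to a subsequence on which $q^r\to q$ and $\hat W^r\To\xi$, jointly with the convergence in Lemma \ref{lem1}(i). The martingales $r^{-1}M(r^2\cdot)$ are bounded in $L^2$ on compact intervals. Hence $B$ is a martingale, and so a BM, in the filtration of $(\xi,B)$. Put $Y(t)=bt+\sigma B(t)$. We show that
\begin{equation}\label{sde}
\xi_i(t)=\xi_i(0)+\int_0^t1_{\{\xi_i>0\}}\,dY+q_i\bar I(t).
\end{equation}

Given $\eps>0$, let $\zeta_0$ be the first zero of $\bar R=\one\cdot\xi$. Let $\tau_k$ be the first time after $\zeta_{k-1}$ that $\bar R=\eps$, and $\zeta_k$ the next zero. Write $\xi(\tau_k)=\eps e_{\ell_k}$ and $n^\eps_i(t)=\#\{k:\tau_k\le t,\ \ell_k=i\}$. If $\beta^\eps$ is the indicator of $[0,\zeta_0)\cup\bigcup_k[\tau_k,\zeta_k)$, then
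\[
\xi_i(t)=\xi_i(0)+\int_0^t\beta^\eps1_{\{\xi_i>0\}}\,dY+\eps n^\eps_i(t)+O(\eps).
\]
Since $\beta^\eps=1$ where $\bar R\ge\eps$, it follows that as $\eps\downarrow0$, in probability,
\[
\eps n^\eps_i(t)\to I_i(t):=\xi_i(t)-\xi_i(0)-\int_0^t1_{\{\xi_i>0\}}\,dY.
\]
Moreover $\sum_iI_i=\bar I$, because the zero set of $\bar R$ is Lebesgue null.

Choose $h\ll r$ such that $|a(\cdot)|\le h$ on $[0,r^2t]$ whp. Define
\[
\delta(\eps)=\limsup_r\sup_{a\in\calG_+,\,|a|\le h}\big|\PP_a(\ell(\tau(\eps r))=i)-q_i\big|.
\]
Then $\delta(\eps)\to0$ as $\eps\downarrow0$. Otherwise, letting $\eps\to0$ slowly with $r$ would contradict Proposition \ref{prop1}.

Define $\zeta^r_k,\tau^r_k,\ell^r_k$ for $\hat W^r$ in the same way, with $\tau^r_k$ a first passage time and $\ell^r_k$ the longest queue at that time. They converge jointly to $\zeta_k,\tau_k,\ell_k$, since $\bar R$ exceeds $\eps$ immediately after $\tau_k$ and $\bar I$ increases immediately after $\zeta_k$. On $\{\zeta^r_{k-1}\le t\}$, the conditional probability of $\{\ell^r_k=i\}$ given the past at $\zeta^r_{k-1}$ is within $\delta(\eps)+o_P(1)$ of $q_i$. Subtracting these conditional probabilities leaves orthogonal terms. Therefore, for every $m$,
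\[
\E\Big|\eps\sum_{k\le m/\eps}1_{\{\zeta_{k-1}\le t\}}(1_{\{\ell_k=i\}}-q_i)\Big|\le\sqrt{m\eps}+m\delta(\eps).
\]
Since $\eps\sum_jn^\eps_j(t)$ is tight, sending $\eps\downarrow0$ and then $m\to\iy$ gives $I_i=q_i\bar I$. This is \eqref{sde}.

It remains to identify $\xi$, which is a version of the martingale characterization in \cite{BPY}. For $f$ bounded and continuous and $\alpha>0$, let $g=\int_0^\iy e^{-\alpha t}\Pi_tf\,dt$. By \eqref{sg}, $g_i\in C^2_b(\R_+)$ and
\[
\alpha g_i-\tfrac12\sigma^2g_i''-bg_i'=f_i,\qquad\sum_iq_ig_i'(0)=0.
\]
Apply It\^o's formula to $g(\xi)=g(0)+\sum_i(g_i(\xi_i)-g(0))$. The $d\bar I$ terms cancel, so the conditional expectation of $\int_0^\iy e^{-\alpha s}f(\xi(t+s))\,ds$ given the past at $t$ is $g(\xi(t))$. By uniqueness of Laplace transforms, $\xi$ is Markov with semigroup $\Pi_t$.

\medskip
ii. Here $\varrho=1$. Given any two sequences $K,L\to\iy$, we may therefore index the constant sequence of systems so that $K+L\ll r$. Proposition \ref{prop1} gives $q(K)-q(L)\to0$. Thus $q(K)$ converges, and part (i) applies.

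\medskip
iii. Start all systems empty with residual $a^*$, and couple them so that every gap and size converges a.s. Each event time of the limit system is either a single completion or a group of arrivals. By induction over these times, system $r$ has the same events at times converging to them, and the same queue vectors between them. Since $p^r\to p^\iy$, the cumulative effort given to each class converges locally uniformly.

Hence $\sup_{s\le t}|W^r(s)-W^\iy(s)|$ is at most $o(1)$ plus the largest size among the jobs arriving by time $t+1$. If $K\to\iy$ slowly, then $K^{-1}(W^r-W^\iy)(K^2\cdot)\To0$. By Lemma \ref{lem1}, the longest queues at the first passage of $K$ agree whp. Thus $q^r(K)-q^\iy(K)\to0$, and Proposition \ref{prop1} and part (ii) give $q^r\to q^*$.
\qed

\subsection{Attraction to the axes}\label{sec32}

\noindent{\bf Proof of Lemma \ref{lem1}.}
i. Since $\chi(y)\to0$, Donsker's theorem for triangular arrays applies to the gaps and sizes, and the largest of the first $cy^2$ of them is $o_P(y)$. The bound on $a$ follows. The convergence then follows from \eqref{dm}, a random time change, and continuity of the Skorohod map.

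The centered partial sums and counting processes are $C$-tight. Hence there is $\eta=\eta_r\to0$ such that whp, for all $j$ and $0\le s\le t\le t_0y^2$,
\begin{equation}\label{reg}
|A_j(t)-A_j(s)-\lambda_j(t-s)|+|V_j(t)-V_j(s)-\rho_j(t-s)|\le\eta(y+t-s).
\end{equation}
Likewise, any $m$ consecutive class-$j$ jobs seen by time $t_0y^2$ have total size within $\eta(y+m)$ of $m/\mu_j$. As $W_j$ is the total size of $Q_j$ consecutive jobs less part of one, $W-X=o_P(y)$.

ii. Let $R_{-i}=R-W_i$. If queue $i$ is strictly the longest on $[s,t)$, then the other classes receive the full effort whenever they have work. Their load is bounded away from 1, so \eqref{reg} gives $R_{-i}(t)\le R_{-i}(s)+N\eta y$. Together with $W-X=o_P(y)$, this yields the following statement.
\begin{quote}
$(*)$ If $R_{-i}(s)=o(y)$ and $R\ge\eps y$ on $[s,t]$, then throughout $[s,t]$ queue $i$ is strictly the longest and $R_{-i}=o(y)$.
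\end{quote}

We claim that for fixed $0\le t_1<t_2\le t_0$, whp $J=[t_1y^2,t_2y^2]$ contains a time at which at most one queue is nonempty. Suppose it does not. A queue that is served is a shortest one, and no two jobs end together. Hence $m(t)=\max_j\kappa_jQ_j(t)$ is nondecreasing on $J$.

Call $t$ a {\it total tie} if all nonempty queues have equal length. At other times in $J$, no longest queue is served. Thus $m$ strictly increases over any period that has no total tie and contains an arrival of every class. By \eqref{reg}, every period of length $c\eta y$ contains such arrivals, for a suitable $c$. However, $m$ takes only $O_P(y)$ values, because it is $O_P(y)$ and lies in $\bigcup_j\kappa_j\Z_+$. So whp every subinterval of $J$ of length $\sqrt\eta\,y^2$ contains a total tie.

At a total tie with set of nonempty queues $S$, we have $R=m\sum_{j\in S}(\kappa_j\mu_j)^{-1}+o_P(y)$. So between two total ties with the same $S$, $R$ decreases by at most $o_P(y)$. On the other hand, $\bar R$ is nowhere monotone, so there are $2^N$ times in $(t_1,t_2)$ along which it strictly decreases. Take a total tie near each of them. Two of these have the same $S$, a contradiction. This proves the claim.

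By the claim and the $C$-tightness of $R$, whp every $t\le t_0y^2$ with $R(t)\ge\eps y$ is preceded by an interval $[s,t]$ on which $R\ge\eps y/2$, where either $s=0$ or exactly one queue is nonempty at $s$. All the assertions follow from $(*)$ and the assumption $\xi_0\in\calS_0$.
\qed

\subsection{Counting attempts}\label{sec33}

In this subsection and the next, $1\ll K\ll L\ll r$ and $T=\tau(L)$. The system starts empty, and $a(0)\in\calG_+$ may be random, with $\E|a(0)|\ll L$. All bounds are for large $r$.

\begin{lemma}\label{lem2}
We have $\E T+\E A(T)\le cL^2$. Moreover, for all $y\ge1$:

i. The expected number of jobs arriving at times $t\le T$ with $R(t-)\le y$ is at most $cLy$.

ii. The expected number of $s\in y\Z_+$ with $s\le T$ and $R(s)\le3y$ is at most $cL$.
\end{lemma}

\noindent{\bf Proof.}
Let $s$ be a stopping time with $R(s)\le y$. The idle time in $[s,s+y^2]$ is at least $y^2-y-(V(s+y^2)-V(s))$, and the input is largest when all residuals are replaced by zero. By the central limit theorem there are $y_0,c_0>0$ such that, for $y_0\le y\le L$, this idle time has conditional mean at least $c_0y$.

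For such $y$, let $s_1=0$ and $s_{k+1}=\inf\{t\ge s_k+y^2:R(t)\le y\}$. Let $T'=T\wedge t_0$ for a constant $t_0$, and put $\nu_y=\#\{k:s_k\le T'\}$ and $x=\E[T'+A(T')]<\iy$. Since $I(t)=\sup_{s\le t}(s-V(s))$ and $a\ge0$, \eqref{dm} gives
\[
I(t)\le\sup_{s\le t}|M(s)|+ct/r+c|a(0)|.
\]
By Doob's inequality,
\begin{equation}\label{blk}
c_0\,y\,\E\nu_y\le\E I(T'+y^2)\le c(\sqrt x+x/r+L).
\end{equation}
For $y=L$, the blocks $[s_k,s_k+L^2]$ cover $[0,T']$. Hence $x\le cL^2\,\E\nu_L\le cL(\sqrt x+x/r+L)$. As $L\ll r$, this gives $x\le cL^2$. Letting $t_0\to\iy$ proves the first assertion.

By \eqref{blk}, the times $t\le T$ with $R(t-)<y$ or $R(t)\le y$ are covered by at most $cL/y$ blocks of length $y^2$ on average. Each block contains at most $cy^2$ arrivals in conditional mean. Using the level $3y\vee y_0$, we obtain (i) and (ii) for $y\le L/3$. For larger $y$ they follow from the first assertion.
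\qed

Define
\[
\zeta_0=0,\qquad\tau_k=\inf\{t\ge\zeta_{k-1}:R(t)\ge K\},\qquad\zeta_k=\inf\{t\ge\tau_k:R(t)=0\}.
\]
We call $[\tau_k,\zeta_k)$ the $k$th {\it attempt}. Let $n$ be the index of the attempt that contains $T$. Then $\{k\le n\}=\{\zeta_{k-1}<T\}$. The $\zeta_k$ are at least $K$ apart, so $\E n<\iy$. Fix $H$ with
\[
1\ll H\ll K,\qquad(K/H)^2\chi(H)\to0,
\]
for instance $H=K\max\{K^{-1/2},\chi(\sqrt K)^{1/4}\}$.

\begin{lemma}\label{lem3}
We have $\E n\sim L/K$, and the following hold.

i. For stopping times $\theta_k\in[\tau_k,\zeta_k)\cup\{\iy\}$,
\[
L\,\PP(\theta_n\le T)\le\E\sum_{k:\theta_k\le T}R(\theta_k)+o(L).
\]

ii. Let $\Gamma$ be an event determined by the evolution of an initially empty system up to $\tau(K)$, and let $\Gamma_k$ be this event for the system restarted at $\zeta_{k-1}$. Suppose that $\PP_a(\Gamma)-\gamma\to0$ uniformly over $a\in\calG_+$ with $|a|\le H$, for some $\gamma=\gamma_r\in[0,1]$. Then
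\[
\PP(\Gamma_n)=\gamma+o(1),\qquad\E\sum_{k\le n}R(\tau_k)1_{\Gamma_k}=\gamma L+o(L).
\]
\end{lemma}

\noindent{\bf Proof.}
Denote the arrival time, gap and size of a job by $t,u,v$. Over the jobs that arrive by $T$, let
\[
\Delta=\max(u+v),\qquad\Xi=\sum(K+u+v)\,1_{\{u+v>H,\ R(t-)\le K+u\}}.
\]
The pair $(u,v)$ is independent of $\calF_{t-}$. So by Lemma \ref{lem2}, $\E\Xi\le cL(K/H)^2\chi(H)=o(L)$. Also $\E\Delta\le\delta L+cL\chi(\delta L)/\delta$ for every $\delta>0$, so $\E\Delta=o(L)$. At most $N$ jobs arrive at once, and therefore
\begin{equation}\label{over}
\E[R(T)-L]=o(L),\qquad\E\sum_{k\le n}(R(\tau_k)-K)\le NH\,\E n+o(L).
\end{equation}

Consider the identity
\begin{equation}\label{id}
R(T)1_{\{\theta_n\le T\}}-\sum_{k:\theta_k\le T}R(\theta_k)=\sum_{k:\theta_k\le T}\big[R(\zeta_k\wedge T)-R(\theta_k)\big].
\end{equation}
The server does not idle during an attempt. Expand the right side by \eqref{dm}. The martingale term has mean zero, and the drift term has mean $O(L^2/r)=o(L)$.

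To treat the increments of $a_i$, write $a_i$ as a sum of {\it teeth}. Each job contributes the tooth $s\mapsto(t+u-s)1_{[t,t+u)}(s)$, of total variation $2u$. There is also an initial tooth, which contributes at most $|a(0)|$. The teeth with $u\le H$ sum to a function with values in $[0,H]$, so they contribute at most $Hn$ in absolute value.

A tooth with $u>H$ contributes at most $2u$ in absolute value, since the attempts are disjoint. Its contribution can be positive only if it covers one of the points $\zeta_k\wedge T$. If it covers $T$, then $u\le\Delta$. If it covers some $\zeta_k\le T$ or $\tau_k\le T$, then $R(t-)\le K+u$, because $R$ decreases at most at unit rate. In that case it is counted in $\Xi$.

Thus the mean of \eqref{id} is at most $cH\,\E n+o(L)$. When all $\theta_k\in\{\tau_k,\iy\}$, the same bound holds for the absolute value of the mean. Taking $\theta_k=\tau_k$ and using \eqref{over} gives $K\,\E n=L+O(H\,\E n)+o(L)$. Hence $\E n\sim L/K$ and $H\,\E n=o(L)$. Part (i) follows.

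For (ii), take $\theta_k=\tau_k$ on $\Gamma_k$ and $\theta_k=\iy$ otherwise. Then
\[
L\,\PP(\Gamma_n)=\E\sum_{k\le n}R(\tau_k)1_{\Gamma_k}+o(L)=K\,\E\sum_{k\le n}\PP_{a(\zeta_{k-1})}(\Gamma)+o(L).
\]
A tooth of length $u$ covers at most $1+u/K$ of the $\zeta_k$. Therefore
\[
K\,\#\{k\le n:|a(\zeta_{k-1})|>H\}\le\Xi+N(K+|a(0)|),
\]
which has mean $o(L)$. For all other $k$, $\PP_{a(\zeta_{k-1})}(\Gamma)=\gamma+o(1)$ uniformly. This proves (ii).
\qed

\subsection{Persistence of the dominant class}\label{sec34}

\begin{lemma}\label{lem4}
Whp, $R>H$ on $[\tau_n,T]$ and one class is dominant throughout this interval.
\end{lemma}

\noindent{\bf Proof.}
Fix a small constant $\eta>0$, and let $c_1=4\sup_r\max_j\lambda_j$. For a power of two $z\ge H$ and $s\in z\Z_+$, inspect the first $\lceil c_1z\rceil$ jobs of each class to arrive after time $s$. Call $(s,z)$ a {\it fault} if $s\le T$, $R(s)\le3z$, and some run of consecutive inspected jobs of one class has a sum of gaps or of sizes that differs from its mean by more than $\eta z$.

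For a centered random walk $S_k$, stopping when $|S_k|$ first exceeds $x$ and applying Kolmogorov's inequality twice gives the Hoffmann-J{\o}rgensen type bound
\[
\PP\Big(\max_{k\le m}|S_k|>3x\Big)\le m\,\PP(|S_1|>x)+(m\,\Var\,S_1/x^2)^2.
\]
The inspected jobs are independent of $\calF_s$. So, given $\calF_s$, a deviation has probability at most
\[
\varphi(z)=cz\sum_j\PP(u_j+v_j>\eta z/12)+cz^{-2}.
\]
By Lemma \ref{lem2}(ii),
\begin{equation}\label{faults}
\E\sum_{\text{faults }(s,z)}z\le cL\sum_zz\varphi(z)\le cL\big(\chi(\eta H/12)+H^{-1}\big)=o(L).
\end{equation}

{\it Claim.} If class $i$ is dominant just before $t\le T$ but not at $t$, and $R(t)>H$, then there is a fault $(s,z)$ with $z\ge R(t)$ and $t\in[s,s+2z]$.

To prove the claim, let $t_1=\sup\{t'<t:R_{-i}(t')=0\}$. On $(t_1,t)$ the server works only on classes other than $i$. Hence $R_{-i}(t)$ equals the work of these classes arriving in $[t_1,t]$, minus $t-t_1$. Let $t_2$ be the arrival time of the oldest class-$i$ job present at $t$, or $t_2=t$ if there is none. Put
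\[
d=\max\{R(t),\,t-t_1,\,t-t_2\}.
\]
Let $z$ be the power of two with $d\le z<2d$, and $s$ the last point of $z\Z_+$ strictly before $t_1\wedge t_2$. Then $t\le s+2z$ and $R(s)\le R(t)+t-s\le3z$.

Suppose $(s,z)$ is not a fault. In the rest of the proof of the claim, $c$ does not depend on $\eta$. By the choice of $c_1$, all jobs arriving in $(s,t]$ are inspected. The number and work of the class-$j$ arrivals in $[t_1,t]$ are thus at most $\lambda_j(t-t_1)+c\eta z$ and $\rho_j(t-t_1)+c\eta z$. It follows that
\[
0\le R_{-i}(t)\le-\Big(1-\sum_{j\ne i}\rho_j\Big)(t-t_1)+c\eta z.
\]
So $t-t_1$, $R_{-i}(t)$ and $Q_j(t)$, $j\ne i$, are all at most $c\eta z$. Queue $i$ is not strictly the longest at $t$, so $Q_i(t)\le c\eta z$ as well. Its jobs form an inspected run, whose sizes sum to at least $W_i(t)$ and whose gaps sum to at least $t-t_2$. These two quantities are therefore at most $c\eta z$. Altogether $d\le c\eta z$, which contradicts $z<2d$ when $\eta$ is small. The claim is proved.

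Let $\theta_k$ be the first time from $\tau_k$ on at which $R\le H$ or class $\ell(\tau_k)$ is not dominant. We split $\sum_{k:\theta_k\le T}R(\theta_k)$ into three parts.

The terms with $\theta_k=\tau_k$ have total mean $o(L)$, by Lemma \ref{lem1}(ii) with $y=K$ and Lemma \ref{lem3}(ii) with $\gamma=0$. The terms with $R(\theta_k)\le H$ have total mean at most $H\,\E n=o(L)$. Each remaining term is charged to a fault by the claim. If $k<k'$ are charged to the same fault $(s,z)$, then
\[
R(\theta_k)\le\zeta_k-\theta_k\le\theta_{k'}-\theta_k.
\]
So the terms charged to $(s,z)$, apart from the last, sum to at most $2z$, and the last is at most $z$. By \eqref{faults}, this part also has mean $o(L)$. Lemma \ref{lem3}(i) now gives $\PP(\theta_n\le T)\to0$.
\qed

\subsection{Forgetting the arrival phases}\label{sec35}

As a coset of a closed subgroup, $\calG$ is a union of parallel affine subspaces whose mutual distances are bounded below. Their common direction contains $\one$. Let $\pi$ be the probability measure on $\calG_+$ whose density with respect to surface measure is proportional to $\prod_i\PP(u^\iy_i\ge x_i)$.

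\begin{lemma}\label{lem5}
Let $1\ll L\ll r$, and let $a\in\calG_+$ satisfy $|a|\ll L$. Then
\[
\PP_a(\ell(\tau(L))=i)-\PP_\pi(\ell(\tau(L))=i)\to0.
\]
\end{lemma}

\noindent{\bf Proof.} It suffices to argue along subsequences.

{\it Step 1: averaging.} Consider the limit arrival streams started from any nonnegative $\alpha\in\calG$. Then $a^\iy(t)$ lies in $\alpha-t\one+\Lambda$. By independence and the renewal theorem, in its arithmetic and nonarithmetic forms \cite[Ch.~V]{As}, the law of $a^\iy(t)$ is asymptotically the law on this set with density proportional to $\prod_i\PP(u^\iy_i\ge x_i)1_{\{x_i>0\}}$. By Weyl's theorem, the cosets $\alpha-t\one+\Lambda$ equidistribute in the compact space $\calG/\Lambda$. So if $U$ is independent and uniform on $[0,S]$, then $a^\iy(U)\To\pi$ as $S\to\iy$.

In system $r$, the residuals at time $|a|$ are tight by Lorden's inequality. We may assume that they converge in law. For fixed $S$, the residuals at time $|a|+U$ then converge to those of the limit streams at time $U$. Letting $S\to\iy$ slowly, we obtain times $s^r\ll L$, independent of the input, with $a(s^r)\To\pi$.

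Compare the system with one restarted empty at $s^r$ and fed by the same later arrivals. They coincide once the original system has emptied after $s^r$. By Lemma \ref{lem1}, this takes time $o_P(L^2)$, and whp neither has reached $L$ by then. We may therefore replace $a$ by a random $a''\in\calG_+$ with $a''\To\pi$. Couple $a''$ with $a'\sim\pi$, independently of all gaps and sizes, so that $|a'-a''|\le\eps_r$ whp for some $\eps_r\to0$.

For $a\in\calG_+$, let {\it system $a$} be the initially empty system with residual $a$, all systems using the same gaps and sizes. Mark its quantities by a superscript $a$, with $T^a=\tau^a(L)$. Fix $a^0\in\calG_+$ and let $D=\{a\in\calG_+:|a-a^0|\le1\}$. By tightness, it is enough to prove that
\begin{equation}\label{goal}
\PP\big(a',a''\in D,\ \ell^{a'}(T^{a'})\ne\ell^{a''}(T^{a''})\big)\to0.
\end{equation}

{\it Step 2: a common window.} Unmarked quantities now refer to system $a^0$. For $a\in D$, each job arrives in system $a$ within one time unit of its arrival in system $a^0$. The formula $R(t)=\sup_{s\le t}(V[s,t]-(t-s))$ gives
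\begin{equation}\label{cmp}
R^a(t+1)\ge R(t)-2,\qquad R(t+1)\ge R^a(t)-2.
\end{equation}
Moreover, if system $a^0$ idles for more than 2 time units in $[s,t]$, with $s\ge1$, then system $a$ is empty at some time in $[s-1,t+1]$. Indeed, otherwise this interval lies in a busy period of system $a$ that starts at some time $g$. Then $V[g-1,x+1]\ge V^a[g,x]\ge x-g$ for $g\le x\le t+1$, and so system $a^0$ idles for at most 2 between $g-1$ and $t$.

Let $1\ll K\ll L$, to be chosen below. Let $\Gamma$ be the event that at most $K^3$ jobs arrive by $\tau(K)$, the idle time in $[2,\tau(K)-2]$ exceeds 2, and $R\ge K/2$ on $[\tau(K)-2,\tau(K)]$. By Lemma \ref{lem1}, Lemma \ref{lem3}(ii) applies with $\gamma=1$. Together with Lemma \ref{lem4}, this shows that whp $\Gamma_n$ occurs and $R\ge H$ on $[\tau_n-2,T]$.

Put $t^*=\tau_n-1$. By \eqref{cmp}, $R^a\ge H-2$ on $[t^*,T]$. By \eqref{cmp} and Lemma \ref{lem1}, $R^a$ and $R$ differ by $o_P(L)$ on the time scale $L^2$. So whp $R^a\ge L/2$ between $T$ and $T^a$, while $R^a(t^*)\le R(\tau_n)+2=o_P(L)$. Hence $t^*<T^a$ and $R^a\ge H-2$ on $[t^*,T^a]$. Apply Lemma \ref{lem4} to system $a$, with $H-2$ in the role of $K$. It gives
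\begin{equation}\label{win}
\sup_{a\in D}\PP\big(\ell^a(T^a)\ne\ell^a(t^*)\big)\to0.
\end{equation}

On $\Gamma_n$, every system $a\in D$ is empty at some time in $[\zeta_{n-1}+1,t^*]$. Therefore $\ell^a(t^*)$ can be computed from a fixed finite set of jobs. Take the at most $K^3$ jobs that arrive to system $a^0$ in $(\zeta_{n-1},\tau_n]$, shift the class-$j$ arrival times by $a_j-a^0_j$, and feed them to an empty system. This system has no more work than system $a$. It is thus empty when system $a$ is, and the two agree from then until $t^*$.

{\it Step 3: polyhedral structure.} Condition on all gaps and sizes, and compute the finite system of Step 2 event by event. The service rates are constant between events. Given the order of the earlier events, the current time and the remaining sizes are affine functions of $a$. The next events are found by comparing at most $2N+1$ affine functions, namely the next arrival times, the tentative completion times and $t^*$.

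There are at most $2K^3$ events. Hence, on $\Gamma_n$, the map $a\mapsto\ell^a(t^*)$ is determined by the signs of at most $m(K)$ affine functions, where $m(K)$ depends only on $K$ and $N$.

For large $r$, points of $\calG$ within distance $\eps_r$ lie in the same affine component. If an affine function has different signs at two such points, it is nonconstant on that component and vanishes on the segment joining them. The set $D$ is bounded and $\pi$ has a bounded density. So the $\pi$-measure of the points of $D$ within $\eps_r$ of such a zero set, in the same component, is at most $c\eps_r$, uniformly over affine functions. Thus
\[
\PP\big(a',a''\in D,\ \ell^{a'}(t^*)\ne\ell^{a''}(t^*)\big)\le c\,m(K)\eps_r+o(1).
\]
Choose $K\to\iy$ so slowly that $m(K)\eps_r\to0$. Since $(a',a'')$ is independent of the gaps and sizes, \eqref{win} now gives \eqref{goal}.
\qed

\noindent{\bf Proof of Proposition \ref{prop1}.}
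Choose $1\ll K'\ll K\wedge L$ and put $\gamma=\PP_\pi(\ell(\tau(K'))=i)$. Define attempts using the level $K'$. By Lemma \ref{lem5} at scale $K'$, the event $\Gamma=\{\ell(\tau(K'))=i\}$ satisfies the hypothesis of Lemma \ref{lem3}(ii). Hence, by Lemma \ref{lem4},
\[
\PP_a(\ell(\tau(L))=i)=\PP_a(\ell(\tau_n)=i)+o(1)=\gamma+o(1).
\]
The same argument, with $(K,a^*)$ in place of $(L,a)$, gives $q^r_i(K)=\gamma+o(1)$.
\qed

\section{The angular distribution and the role of the hypotheses}\label{sec4}

\subsection{Poisson arrivals}\label{sec41}

Consider one critical system with Poisson arrivals that satisfies (A1) and (A2). Let $\PP^0$ be its law when started with a single new job, of class $j$ with probability $\lambda_j/\sum_k\lambda_k$. Let $\zeta$ be the end of the first busy period. In the natural filtration $\mathcal H_t$ of $(Q,W)$, the process $R(t\wedge\zeta)$ is a martingale. Define $\PP^\uparrow$ by the density $R(t\wedge\zeta)/\E^0R(0)$ on $\mathcal H_t$. This is the usual conditioning to stay positive; cf.\ \cite{BD}.

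\begin{proposition}\label{prop2}
Under $\PP^\uparrow$, $\ell(t)$ is a.s.\ eventually constant, and
\[
q^*_i=\PP^\uparrow\Big(\lim_{t\to\iy}\ell(t)=i\Big).
\]
If the sizes are exponential, let $h(x)=\sum_jx_j/\mu_j$. Then under $\PP^\uparrow$, $Q$ is the Markov chain that starts at $e_j$ with probability $\rho_j$ and jumps from $x$ to
\[
x+e_j\ \text{ at rate }\ \lambda_j\frac{h(x+e_j)}{h(x)},\qquad
x-e_j\ \text{ at rate }\ p_j(x)\mu_j\frac{h(x-e_j)}{h(x)}.
\]
\end{proposition}

\noindent{\bf Proof.}
Busy periods are i.i.d. So the one that first reaches $L$ has law $\PP^0(\,\cdot\mid\tau(L)<\zeta)$. By optional stopping, on $\mathcal H_{\tau(L)}$ the density of $\PP^\uparrow$ with respect to this law is proportional to $R(\tau(L))$. This variable is at least $L$, and has mean $L+o(L)$ by \eqref{over}. The total variation distance between the two laws therefore tends to zero.

Consequently $\PP^\uparrow(\ell(\tau(L))=i)\to q^*_i$. By Lemma \ref{lem4}, $\ell$ is constant on $[\tau(K),\tau(L)]$ with $\PP^\uparrow$-probability tending to one, whenever $1\ll K\ll L$. Since $L$ may grow arbitrarily fast, the first assertion follows. For exponential sizes, the conditional mean of $R(t)$ given the history of $Q$ is $h(Q(t))$. So the law of $Q$ is the $h$-transform displayed.
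\qed

The next result proves monotonicity in the settings of Figures 2(a) and 2(d) of \cite{AC}.

\begin{proposition}\label{prop3}
Let $N=2$, with exponential gaps and sizes, $\mu_1=\mu_2=1$, $\lambda_1=\alpha=1-\lambda_2$, and equal weights. Suppose class 1 receives the fraction $p$ of the effort at ties. Then $q^*_1$ is strictly increasing in $\alpha\in(0,1)$ and strictly decreasing in $p\in[0,1]$.
\end{proposition}

\noindent{\bf Proof.}
Under $\PP^\uparrow$, the jump chain of $Q_1+Q_2$ moves from $m$ to $m\pm1$ with probability $(m\pm1)/(2m)$, whatever the parameters. Each new job is of class 1 with probability $\alpha$. A departure from a tie is of class 1 with probability $p$.

Let $\alpha\le\alpha'$ and $p\ge p'$. Drive the two chains by the same total and the same uniform variables. The order $Q_1\le Q_1'$ is then preserved. If the parameters differ, then for every $k$ the pair $(Q,Q')$ reaches $((0,k),(k,0))$ with positive probability. By Proposition \ref{prop2} and symmetry, it remains to show that from $(k,0)$ the $\PP^\uparrow$-probability of ever reaching a tie tends to zero as $k\to\iy$.

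This probability is $k^{-1}$ times the mean, under the original dynamics, of $Q_1+Q_2$ at the first tie, on the event that a tie occurs before the system empties. Before emptying, the total visits $m$ at most $2m$ times on average. An excursion of queue 2 from $(m,0)$ can reach a first tie only at some $(j,j)$ with $j\ge m$. Until then queue 2 is an M/M/1 queue with load $1-\alpha$, so this has probability at most $(1-\alpha)^{j-1}$. The mean is thus at most $\sum_m2m\sum_{j\ge m}2j(1-\alpha)^{j-1}<\iy$, uniformly in $k$.
\qed

\subsection{Three counterexamples}\label{sec42}

In all three examples the system starts empty and the weights are $\kappa^r_i=1/\mu^r_i$, as in \cite{AC}.

\begin{example}[The allocation must converge]\label{ex1}\rm
Take two Markovian classes with $\lambda^r_1=\lambda^r_2=1/2$, $\mu^r_2=1$ and $\mu^r_1=1+(-1)^rr^{-2}$, for integers $r\ge2$. In state $(k,k)$, class 1 is served if $r$ is even and class 2 if $r$ is odd. By Theorem \ref{th1}(iii), the even and odd subsequences converge to the WBMs corresponding to $p=1$ and $p=0$. These differ by Proposition \ref{prop3}, so $\hat X^r$ has no limit.

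After time is accelerated by $r^2$, this sequence satisfies the hypotheses of \cite[Theorem 2.1]{AC}. Similarly, the choices $\mu^r_1=1\pm r^{-1}$ show that $q$ can depend on the second order parameters, contrary to the remark following that theorem. The gap is in the change of measure in \cite[\S3.5]{AC}. It changes the rates of the driving processes, but leaves the perturbed weights in the priority rule. The homogeneous case treated there is not affected.

Theorem \ref{th1}(iii) restores convergence if the sign of $\mu^r_i/\mu^r_j-\mu^\iy_i/\mu^\iy_j$ is eventually constant whenever $\mu^\iy_i/\mu^\iy_j$ is rational. Indeed, for the tie breaking rules of \cite{AC}, each $p^r(x)$ is then eventually constant.
\end{example}

\begin{example}[(A2) cannot be dropped]\rm
Classes 1 and 2 have gaps 4, sizes 1 and the same deterministic arrival times, and they share the effort equally at ties. Class 3 has gaps 1 and sizes uniform on $(0,1)$. Then (A1) and (A3) hold. Class 3 is always served at once, and $Q_3\le1$. By symmetry $Q_1\equiv Q_2$. The limit is an RBM along the ray through $(1,1,0)$, which is not contained in $\calS_0$.
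\end{example}

\begin{example}[(A3) cannot be dropped]\rm
Classes 1, 2 and 3 have deterministic gaps 5, 30 and 10. Classes 1 and 3 have size 3, and class 2 has sizes uniform on $(2,4)$. Ties are resolved in the order $3,1,2$. The arrival streams are independent and stationary. Then (A1) and (A2) hold.

Class 3 is always served at once. Shift time so that it occupies the intervals $[10k,10k+3]$. Class 1 then arrives at the times $5k+\vartheta$, with $\vartheta$ uniform on $(0,5)$. If $\vartheta\in(1,2)$, each class-1 job ends before the next one arrives, so $Q_1\le1$ forever. If $\vartheta\in(0,1)$, then $Q_1\ge2$ at each time $10k+5+\vartheta$ of a full cycle. A waiting class-2 job is then served and ends before $10k+10$, so $Q_2\le1$ forever.

Every limit therefore stays on axis 2 with probability at least $1/5$, and on axis 1 with probability at least $1/5$. No WBM has this property.
\end{example}

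\section{Concluding remarks}\label{sec5}

\begin{enumerate}
\item
Condition (A3) excludes resonant arithmetic streams whose spans move with $r$. It enters the proof through the averaging in Step 1 of Lemma \ref{lem5}. When the relative phases move on the time scale $r^2$, we expect a WBM whose angular distribution depends on time. We have not proved this.

\item
Theorem \ref{th1} and Proposition \ref{prop2} characterize $q$, but do not give it in closed form. For two Markovian classes, the functional equation methods of \cite{GS1,GS2} may lead to a series expansion.

\item
We have not settled the monotonicity questions of Figures 2(b) and 2(c) in \cite{AC}, where the service rates vary. The coupling of Proposition \ref{prop3} uses equal service rates.
\end{enumerate}

\end{document}
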